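\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\renewcommand{\div}{\operatorname{div}}

\title{A short construction of extremal entropy sub- and super-solutions
of degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Panov on degenerate parabolic equations with continuous
nonlinearities: extremal entropy sub- and super-solutions exist, and comparison holds as soon as one
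of the two initial functions is periodic. Both follow from a single energy inequality for truncations.
Used on a finite partition of the range of the solution, it yields the Kato inequality without any
analysis of the exceptional levels of the diffusion function.
\end{abstract}

\section{Introduction}
Let $\Pi=\R_+\times\R^n$, where $\R_+=(0,+\infty)$. This note concerns the Cauchy problem
\begin{equation}\label{eq}
u_t+\div_x\varphi(u)-\Delta_x g(u)=0 \ \mbox{ in } \Pi, \qquad u(0,\cdot)=u_0\in L^\infty(\R^n).
\end{equation}
The only assumptions are that $\varphi\in C(\R,\R^n)$ and that $g\in C(\R)$ is nondecreasing.

Write $a^+=\max(a,0)$, let $\chi_I$ be the indicator of a set $I$, and let $H=\chi_{\R_+}$.
We use three vectors with values in $\R^{n+2}$:
\begin{gather*}
F(a)=(a,\varphi(a),g(a)), \qquad Df=(f_t,\nabla_x f,\Delta_x f),\\
Q(a,b)=H(a-b)(F(a)-F(b)).
\end{gather*}
The first and last components of $Q(a,b)$ are $(a-b)^+$ and $(g(a)-g(b))^+$. The function $Q$ is
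continuous, because
\begin{equation}\label{Q}
Q(a,b)=F(\max(a,b))-F(b)=F(a)-F(\min(a,b)).
\end{equation}
In this notation Carrillo's definition \cite{Car}, as used in \cite{Pa19}, reads as follows.

\begin{definition}
Let $u\in L^\infty(\Pi)$ and $\nabla_x g(u)\in L^2_{loc}(\Pi,\R^n)$. Then $u$ is an
\emph{entropy sub-solution} (e.sub-s.) of (\ref{eq}) if, for all $k\in\R$ and all nonnegative
$f\in C_0^\infty(\Pi)$,
\begin{equation}\label{sub}
\int_\Pi Q(u,k)\cdot Df\ge0, \qquad \esslim_{t\to0+}(u(t,\cdot)-u_0)^+=0 \ \mbox{ in } L^1_{loc}(\R^n).
\end{equation}
It is an \emph{entropy super-solution} (e.super-s.) if, for the same $k$ and $f$,
\begin{equation}\label{super}
\int_\Pi Q(k,u)\cdot Df\ge0, \qquad \esslim_{t\to0+}(u_0-u(t,\cdot))^+=0 \ \mbox{ in } L^1_{loc}(\R^n).
\end{equation}
A function with both properties is an \emph{entropy solution} (e.s.).
\end{definition}

Here and below the Lebesgue measure is omitted from integrals over $\Pi$ and $\Pi\times\Pi$.
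Constant $g$ gives Kruzhkov's solutions \cite{Kr}. Even for these, uniqueness can fail when $n>1$
\cite{KrPa}. Conditions on the moduli of continuity which restore it are given in \cite{MaT,AndMal}.

\begin{remark}\label{rem}
(i) The substitution $u\mapsto-u$, $u_0\mapsto-u_0$, $F(a)\mapsto-F(-a)$ exchanges (\ref{sub}) and
(\ref{super}).

(ii) A constant $k$ is an e.s. with initial function $k$.

(iii) An e.sub-s. remains one if $u_0$ is increased. An e.super-s. remains one if $u_0$ is decreased.
\end{remark}

We prove the two main theorems of Panov's paper \cite{Pa19}. The last assertion of the first one is
only announced there.

\begin{theorem}\label{thA}
Problem (\ref{eq}) has a unique largest e.sub-s. $u_+$ and a unique smallest e.super-s. $u_-$, and
$u_-\le u_+$ a.e. in $\Pi$. Moreover, both functions are e.s.
\end{theorem}

\begin{theorem}\label{thB}
Let $u$ be an e.sub-s. with initial function $u_0$, and let $v$ be an e.super-s. with initial function
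$v_0\ge u_0$. If $u_0$ or $v_0$ is periodic, then $u\le v$ a.e. in $\Pi$.
\end{theorem}

The main simplification concerns the doubling of variables. The argument of \cite{Car,Pa19}
inverts $g$, separates the levels at which the inverse jumps, and takes singular limits of the
dissipation at the remaining levels. Here these steps are replaced by a finite sum with a uniformly
small error (Theorem~\ref{thK}). A second simplification is that no separate maximum principle is
needed: the behaviour at infinity is controlled by $n$ applications of Chebyshev's inequality
(Proposition~\ref{gap}). The functions $u_\pm$ are then obtained from the approximation used in
\cite{Pa21}.

Apart from elementary Sobolev calculus, we quote only the classical theory of uniformly parabolic
equations with smooth coefficients, and only in Proposition~\ref{ex}.

\section{Preliminaries}
Let $u\in L^\infty(\Pi)$ and $\nabla_x g(u)\in L^2_{loc}$. The gradient of a Sobolev function vanishes
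a.e. on each level set, and $H(u-k)=H(g(u)-g(k))$ wherever $g(u)\ne g(k)$. Hence the usual rule for
positive parts gives
\begin{equation}\label{plus}
\nabla_x(g(u)-g(k))^+=H(u-k)\nabla_x g(u).
\end{equation}
For a bounded interval $I$ with endpoints $a\le b$ we set $d_I=g(b)-g(a)$ and introduce the truncation
$$
g_I(\xi)=\int_I H(\xi-k)\,dg(k)=(g(\xi)-g(a))^+-(g(\xi)-g(b))^+\in[0,d_I].
$$
By (\ref{plus}), $\nabla_x g_I(u)=\chi_I(u)\nabla_x g(u)$, whether or not $I$ contains its endpoints.
Summing such identities, we get
\begin{equation}\label{chain}
\nabla_x\int_I H(u-k)\beta(k)\,dg(k)=\chi_I(u)\beta(u)\nabla_x g(u)
\end{equation}
for step functions $\beta$, and then, by uniform approximation, for all $\beta\in C(\R)$.

\begin{lemma}\label{energy}
Let $u$ be an e.sub-s., $I$ a bounded interval and $0\le f\in C_0^\infty(\Pi)$. Then
\begin{equation}\label{en}
\int_\Pi\chi_I(u)|\nabla_x g(u)|^2f\le\int_I\Bigl(\int_\Pi Q(u,k)\cdot Df\Bigr)dg(k).
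\end{equation}
For an e.super-s. the same holds with $Q(k,u)$ in place of $Q(u,k)$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem}(i) it suffices to treat an e.sub-s. Put $B=\varphi(u)-\nabla_x g(u)\in L^2_{loc}$.
For $k<-\|u\|_\infty$ the inequality in (\ref{sub}) says that
\begin{equation}\label{weak}
\int_\Pi(u\psi_t+B\cdot\nabla_x\psi)\ge0
\end{equation}
for $0\le\psi\in C_0^\infty(\Pi)$. By mollification this extends to all nonnegative
$\psi\in H^1(\Pi)$ with compact support.

Let $p=g_I(u)f$ and take $\psi(t,x)=\tau^{-1}\int_t^{t+\tau}p(s,x)\,ds$ with small $\tau>0$. The function
$\eta(\xi)=\int_I(\xi-k)^+dg(k)$ is convex and $\eta'=g_I$. Therefore, with $u^\tau(t,x)=u(t-\tau,x)$,
$$
\int_\Pi u\psi_t=\int_\Pi\frac{u^\tau-u}{\tau}\,\eta'(u)f
\le\int_\Pi\frac{\eta(u^\tau)-\eta(u)}{\tau}\,f\ \mathop{\longrightarrow}_{\tau\to0}\ \int_\Pi\eta(u)f_t.
$$
Also $\nabla_x\psi\to\nabla_xp$ in $L^2$, with supports in a fixed compact set. So (\ref{weak}) yields
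$$
\int_\Pi\chi_I(u)|\nabla_x g(u)|^2f\le
\int_\Pi\bigl[\eta(u)f_t+g_I(u)B\cdot\nabla_xf+f\chi_I(u)\varphi(u)\cdot\nabla_x g(u)\bigr].
$$
By (\ref{chain}) the last term in the bracket is $f\div_x\int_IH(u-k)\varphi(k)\,dg(k)$. We integrate it
by parts and apply Fubini's theorem. The right-hand side becomes
$$
\int_I\Bigl(\int_\Pi H(u-k)\bigl[(u-k)f_t+(\varphi(u)-\varphi(k)-\nabla_x g(u))\cdot\nabla_xf\bigr]\Bigr)dg(k),
$$
which by (\ref{plus}) is the right-hand side of (\ref{en}).
\end{proof}

\begin{corollary}\label{closed}
Let $u_r$, $r\in\N$, be e.s. of problems of the form (\ref{eq}) with nonlinearities $F_r$. Suppose that
$F_r\to F$ locally uniformly, $|u_r|\le M$ and $u_r\to u$ a.e. Then $\nabla_x g(u)\in L^2_{loc}$, and $u$
satisfies the integral inequalities in (\ref{sub}) and (\ref{super}).
\end{corollary}

\begin{proof}
By (\ref{en}) with $I=[-M,M]$, the gradients $\nabla_x g_r(u_r)$ are bounded in $L^2_{loc}$. Hence their
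distributional limit $\nabla_x g(u)$ lies in $L^2_{loc}$. The inequalities pass to the limit by (\ref{Q})
and dominated convergence.
\end{proof}

In \cite{Pa19} the existence of an e.s. for every bounded $u_0$ is taken as known (cf. \cite{MaT}).
We need only a special case, whose standard proof we recall.

\begin{proposition}\label{ex}
If $u_0$ is constant outside a ball, then (\ref{eq}) has an e.s.
\end{proposition}

\begin{proof}
When in addition $\varphi,g,u_0$ are smooth and $g'>0$, the following facts are classical
\cite[Ch.~V]{LSU}, \cite{VH}. There is a global smooth solution bounded by $\|u_0\|_\infty$, it is an
e.s., and the $L^1$-distance between two such solutions does not increase in time.

In general, mollify $\varphi(a)$, $g(a)+a/r$ and $u_0$ at scale $1/r$, and let $u_r$ be the
corresponding smooth solution. Then
$$
\sup_{|y|\le\sigma}\|u_r(t,\cdot+y)-u_r(t,\cdot)\|_1\le
\omega(\sigma):=\sup_{|y|\le\sigma}\|u_0(\cdot+y)-u_0\|_1\mathop{\longrightarrow}_{\sigma\to0}0 .
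$$
Thus $u_r(t,\cdot)$ is within $\omega(\sigma)$, in $L^1$, of its mollification in $x$ at scale $\sigma$.
For fixed $\sigma$ these mollifications are Lipschitz in $(t,x)$ uniformly in $r$, by the equation.
By the Arzel\`a--Ascoli theorem, a subsequence of $u_r$ converges in $C([0,T],L^1_{loc}(\R^n))$ for every
$T$, and a.e. The limit attains the initial value $u_0$, and is an e.s. by Corollary~\ref{closed}.
\end{proof}

\section{Main results}

\begin{theorem}[Kato inequality]\label{thK}
If $u$ is an e.sub-s. and $v$ is an e.super-s., with any initial functions, then
\begin{equation}\label{kato}
\int_\Pi Q(u,v)\cdot Dh\ge0 \quad\mbox{for all } 0\le h\in C_0^\infty(\Pi).
\end{equation}
\end{theorem}

\begin{proof}
Let $|u|,|v|\le M$ and $\varepsilon>0$. Split $[-M,M]$ into finitely many disjoint intervals $I$, on each
of which the oscillation of $F$ is at most $\varepsilon$. Summing over those intervals for which $d_I>0$,
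put
$$
K(a,b)=\sum_I\frac{\chi_I(a)\chi_I(b)}{d_I}, \qquad
G(a,b)=\sum_I g_I(a)\Bigl(1-\frac{g_I(b)}{d_I}\Bigr).
$$
We need one property of each function. First, for every $k\in[-M,M]$ and $0\le\psi\in C_0^\infty(\Pi)$,
\begin{equation}\label{K}
\int_\Pi Q(u,k)\cdot D\psi+\varepsilon\int_\Pi|D\psi|\ge\int_\Pi K(u,k)|\nabla_x g(u)|^2\psi .
\end{equation}
Indeed, let $I$ be the interval containing $k$. If $d_I=0$, the right-hand side vanishes and
(\ref{sub}) applies. If $d_I>0$, divide (\ref{en}) by $d_I$ and note that
$|Q(u,k')-Q(u,k)|\le\varepsilon$ for $k'\in I$, by (\ref{Q}). In the same way (\ref{K}) holds for $v$,
with $Q(k,v)$ on the left.

Second, for $a,b\in[-M,M]$,
\begin{equation}\label{G}
|G(a,b)-(g(a)-g(b))^+|\le\varepsilon .
\end{equation}
Indeed, the functions $g_I$ are nondecreasing and add up to $g-g(-M)$ on $[-M,M]$, so
$(g(a)-g(b))^+=\sum_I(g_I(a)-g_I(b))^+$. If $b\notin I$, then $g_I(b)$ is $0$ or $d_I$, and the $I$-th
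terms of this sum and of $G$ coincide. For the one interval containing $b$, both terms lie in
$[0,d_I]\subset[0,\varepsilon]$.

Now let $u=u(t,x)$, $v=v(s,y)$ and $0\le f\in C_0^\infty(\Pi\times\Pi)$. Take $k=v(s,y)$ and
$\psi=f(\cdot\,;s,y)$ in (\ref{K}) and integrate in $(s,y)$. Do the same for $v$ with $k=u(t,x)$, and add.
With a constant $C$ depending only on $f$, and with integrals over $\Pi\times\Pi$, we obtain
\begin{align*}
\iint Q(u,v)\cdot(D_{t,x}f+D_{s,y}f)+C\varepsilon
&\ge\iint K(u,v)\bigl(|\nabla_x g(u)|^2+|\nabla_y g(v)|^2\bigr)f\\
&\ge2\sum_I\frac1{d_I}\iint\nabla_x g_I(u)\cdot\nabla_y g_I(v)\,f\\
&=-2\iint G(u,v)\,\nabla_x\cdot\nabla_yf .
\end{align*}
The last step is an integration by parts in $x$ and in $y$. Letting $\varepsilon\to0$ and using
(\ref{G}), we find
$$
\iint Q(u,v)\cdot\bigl(f_t+f_s,\ \nabla_xf+\nabla_yf,\ (\Delta_x+2\nabla_x\cdot\nabla_y+\Delta_y)f\bigr)\ge0 .
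$$
Choose $f=h(t,x)\delta_r(t-s,x-y)$, where $\delta_r\ge0$ is a mollifying kernel of radius $1/r$ and $r$ is
large. The operators $\partial_t+\partial_s$ and $\nabla_x+\nabla_y$ annihilate the second factor, so
$$
\iint Q(u(t,x),v(s,y))\cdot Dh(t,x)\,\delta_r(t-s,x-y)\ge0 .
$$
Since $Q$ is uniformly continuous on $[-M,M]^2$ and translations are continuous in $L^1_{loc}$, the limit
$r\to\infty$ gives (\ref{kato}).
\end{proof}

From now on one family of test functions is enough. For $0<\lambda\le1$ let
$$
\rho_\lambda(t,x)=\exp\bigl(-t-\lambda\sqrt{1+|x|^2}\bigr), \qquad \mu_\lambda(E)=\int_E\rho_\lambda .
$$
Then $|\nabla_x\rho_\lambda|\le\lambda\rho_\lambda$, $|\Delta_x\rho_\lambda|\le n\lambda\rho_\lambda$ and
$\mu_\lambda(\Pi)=O(\lambda^{-n})$.

\begin{corollary}
If $u$ is an e.sub-s. and $v$ is an e.super-s., with initial functions $u_0$ and $v_0$, then
\begin{equation}\label{w}
\int_\Pi(u-v)^+\rho_\lambda\le\int_{\R^n}(u_0-v_0)^+dx+(n+1)\lambda\int_\Pi|Q(u,v)|\rho_\lambda .
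\end{equation}
The last term is at most $C\lambda\,\mu_\lambda\{u>v\}$, with $C$ independent of $\lambda$.
\end{corollary}

\begin{proof}
Let $\theta(t)$ be smooth and nondecreasing, equal to $0$ for $t\le\tau$ and to $1$ for $t\ge2\tau$.
Since $Q(u,v)$ is bounded and $\rho_\lambda$ decays exponentially together with its derivatives, a cut-off
at infinity allows us to take $h=\theta\rho_\lambda$ in (\ref{kato}). This gives
$$
\int_\Pi(u-v)^+\theta\rho_\lambda\le\int_\Pi(u-v)^+\theta'\rho_\lambda
+(n+1)\lambda\int_\Pi|Q(u,v)|\rho_\lambda .
$$
Here $\theta'dt$ is a probability measure on $[\tau,2\tau]$, and
$$
(u-v)^+\le(u-u_0)^++(u_0-v_0)^++(v_0-v)^+ .
$$
As $\tau\to0$, the contributions of the first and third terms vanish by the initial conditions, and
(\ref{w}) follows. Finally, $Q(u,v)=0$ where $u\le v$.
\end{proof}

\begin{proposition}\label{gap}
Let $u$ be an e.sub-s. and $v$ an e.super-s., with initial functions $u_0\le v_0$. Suppose that
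$u_0\le a<b\le v_0$ outside a ball, for some constants $a,b$. Then $u\le v$ a.e. in $\Pi$.
\end{proposition}

\begin{proof}
Let $c=(a+b)/2$ and $\delta=(c-a)/n$. For $k\ge a$ the function $(u_0-k)^+$ is integrable. Chebyshev's
inequality and (\ref{w}), applied to $u$ and the constant $k$, give
$$
\delta\,\mu_\lambda\{u>k+\delta\}\le C+C\lambda\,\mu_\lambda\{u>k\},
$$
with $C$ independent of $\lambda$. Starting from $\mu_\lambda(\Pi)=O(\lambda^{-n})$, we obtain successively
$\mu_\lambda\{u>a+j\delta\}=O(\lambda^{j-n})$ for $j=0,\dots,n$. Thus $\mu_\lambda\{u>c\}=O(1)$.
By symmetry $\mu_\lambda\{v<c\}=O(1)$.

These two sets cover $\{u>v\}$, so (\ref{w}) gives
$$
\int_\Pi(u-v)^+\rho_1\le\int_\Pi(u-v)^+\rho_\lambda=O(\lambda).
$$
It remains to let $\lambda\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}
Let $M=\|u_0\|_\infty$ and $r\in\N$. By Proposition~\ref{ex} there are e.s. $\overline w_r$ and
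$\underline w_r$ whose initial functions equal $u_0$ for $|x|<r$, and equal $M+1/r$ and $-M-1/r$,
respectively, for $|x|\ge r$. Let $u$ be any e.sub-s. and $v$ any e.super-s. of (\ref{eq}).
Proposition~\ref{gap} gives each of the inequalities
\begin{equation}\label{order}
\underline w_r\le\underline w_{r+1}\le\overline w_{r+1}\le\overline w_r, \qquad
u\le\overline w_r, \qquad \underline w_r\le v .
\end{equation}
Hence the bounded limits $u_+=\lim\overline w_r$ and $u_-=\lim\underline w_r$ exist a.e., and
$$
u_-\le u_+, \qquad u\le u_+, \qquad u_-\le v .
$$

By Corollary~\ref{closed}, $u_\pm$ satisfy the gradient condition and both entropy inequalities. They lie
between $\underline w_r$ and $\overline w_r$, so
$$
|u_\pm-u_0|\le|\overline w_r-u_0|+|\underline w_r-u_0| .
$$
As $t\to0+$, the right-hand side has essential limit $0$ in $L^1(\{|x|<r\})$. Since $r$ is arbitrary,
$u_\pm$ are e.s. of (\ref{eq}). Thus $u_+$ is the largest e.sub-s. and $u_-$ is the smallest e.super-s.
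A largest or smallest element is necessarily unique. \qed

\subsection{The case of periodic initial data}

\begin{theorem}\label{thP}
If $u_0$ is periodic, that is, has $n$ linearly independent periods, then $u_+=u_-$. In particular,
(\ref{eq}) has exactly one e.s.
\end{theorem}

\begin{proof}
Translation by a period is an order-preserving bijection of the set of e.sub-s., so it fixes $u_+$.
Likewise it fixes $u_-$. Hence $w=u_+-u_-\ge0$ is periodic in $x$.

Let $P$ be a cell of the lattice spanned by the periods. For small $\lambda$ the ball $|x|\le1/\lambda$
contains at least $c\lambda^{-n}$ lattice translates of $P$, where $c>0$. On this ball
$\rho_\lambda\ge e^{-t-2}$. Applying (\ref{w}) to $u_+$ and $u_-$, we get
$$
c\lambda^{-n}\int_{\R_+\times P}we^{-t-2}\,dtdx\le\int_\Pi w\rho_\lambda
\le C\lambda\,\mu_\lambda(\Pi)=O(\lambda^{1-n}).
$$
Letting $\lambda\to0$ shows that $w=0$.
\end{proof}

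\subsection{Proof of Theorem~\ref{thB}}
Let $p_0$ be a periodic one of the functions $u_0,v_0$, and let $u_\pm$ correspond to the initial function
$p_0$. Since $u_0\le p_0\le v_0$, Remark~\ref{rem}(iii) shows that $u$ is an e.sub-s. and $v$ is an
e.super-s. with initial function $p_0$. By Theorems~\ref{thA} and~\ref{thP}, $u\le u_+=u_-\le v$. \qed

\section{Conclusion}
The statements proved here are not new. Theorems~\ref{thA} and~\ref{thB} are Panov's: see \cite{Pa02} for
conservation laws, \cite{Pa19} for problem (\ref{eq}), and \cite{Pa20,Pa21,Pa23} for extremal e.s. and for
anisotropic equations. For e.s., inequality (\ref{kato}) is Carrillo's \cite{Car}.

Several devices are also borrowed. The doubling of variables is Kruzhkov's \cite{Kr}, and the use of
dissipation to absorb the mixed derivative is Carrillo's. The convexity argument in Lemma~\ref{energy} is
the usual one \cite{AL,Car,Pa19}. The function $G$ is a discrete analogue of the product of kinetic
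functions in \cite{ChP}. The initial functions of $\overline w_r$, and comparison through the finite
measure of $\{u>v\}$, are taken from \cite{Pa21}, which builds on \cite{ABK}. The iteration over levels is
in the manner of De Giorgi, and the translation argument in Theorem~\ref{thP} is that of \cite{Pa19}.

What we have not found elsewhere is the proof of (\ref{kato}) from (\ref{K}) and (\ref{G}), and the proof
of Proposition~\ref{gap} from (\ref{w}) alone. The first dispenses with the inverse of $g$, its exceptional
levels and the regularized Heaviside functions \cite[Lemma~2.2, Theorem~3.1]{Pa19}; in \cite{Pa21} the Kato
inequality is quoted without proof. The second dispenses with the power entropies and moving weights of
Proposition~2.2 in both papers. In addition, the two-sided bounds (\ref{order}) make the initial condition
immediate, so that its integral reformulation (Proposition~2.1 in both papers) is not needed.

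Finally, $n-1$ independent periods suffice in Theorems~\ref{thP} and~\ref{thB}, as announced in
\cite{Pa19}. Indeed, by uniform continuity $|Q(u_+,u_-)|\le\varepsilon+C_\varepsilon w$ for every
$\varepsilon>0$, so (\ref{w}) gives $\int_\Pi w\rho_\lambda=o(\lambda^{1-n})$. If $w\ne0$, then $we^{-t}$
has positive integral over $\R_+\times B$ for some small ball $B$ with disjoint lattice translates.
At least $c\lambda^{1-n}$ of these translates lie in $|x|\le1/\lambda$, which is a contradiction.

\end{document}
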